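\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A direct proof of scattering for NLW]{A direct proof of scattering for the energy-critical wave equation with an inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Murphy, and Zheng proved scattering for the energy-critical wave equation with an inverse-square potential, for all data in the defocusing case and below the ground state in the focusing case. We give a short proof based on the dilation identity and a fixed-time consequence of the sharp Sobolev inequality. It uses neither concentration compactness nor unique continuation. The corresponding theorems without potential, including the scattering theorem of Kenig and Merle, are recovered rather than assumed.
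\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions on $\R^{1+d}$ of
\begin{equation}\label{nlw}
\begin{cases}
\partial_t^2u+\L_au+\mu|u|^{p-1}u=0,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\H:=\dot H^1\times L^2,
\end{cases}
\qquad p=\tfrac{d+2}{d-2}.
\end{equation}
The equation is \emph{defocusing} if $\mu=+1$ and \emph{focusing} if $\mu=-1$. The operator $\L_a=-\Delta+a|x|^{-2}$, with $a>-(\frac{d-2}2)^2$, is the Friedrichs extension from $C_c^\infty(\R^d\setminus\{0\})$. Its quadratic form
\[
\|f\|_{\dot H^1_a}^2=\int|\nabla f|^2+a|x|^{-2}f^2\,dx
\]
is comparable to $\|\nabla f\|_2^2$ by Hardy's inequality. Writing $2^*=p+1=\frac{2d}{d-2}$ and $\vec u=(u,\partial_tu)$, the flow conserves $E_a[\vec u]$, where
\[
E_a[(f,g)]=\tfrac12\|f\|_{\dot H_a^1}^2+\tfrac12\|g\|_2^2+\tfrac{\mu}{2^*}P(f),\qquad P(f)=\int|f|^{2^*}dx.
\]
We call $P$ the potential energy. A global solution \emph{scatters} if $\|\vec u(t)-\vec v_\pm(t)\|_\H\to0$ as $t\to\pm\infty$ for some solutions $v_\pm$ of $(\partial_t^2+\L_a)v=0$.

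Set $c_d=p^{-2}$, so that $c_3=\frac1{25}$ and $c_4=\frac19$. We begin with the defocusing result.

\begin{theorem}\label{T:defocusing}
Suppose $d\in\{3,4,5\}$, $a>-(\frac{d-2}2)^2+c_d$, and $\mu=+1$. Then every solution of \eqref{nlw} exists globally and scatters.
\end{theorem}

In the focusing case, the threshold is expressed through the static solutions
\[
W_a(x)=[d(d-2)\beta^2]^{\frac{d-2}4}\Bigl[\frac{|x|^{\beta-1}}{1+|x|^{2\beta}}\Bigr]^{\frac{d-2}2},\qquad \beta=\sqrt{1+\tfrac{4a}{(d-2)^2}}.
\]
We write $a\wedge0=\min\{a,0\}$.

\begin{theorem}\label{T:focusing}
Suppose $d\in\{3,4,5\}$, $a>-(\frac{d-2}2)^2+c_d$, and $\mu=-1$. If
\begin{equation}\label{below}
E_a[(u_0,u_1)]<E_{a\wedge0}[(W_{a\wedge0},0)]\qtq{and}\|u_0\|_{\dot H^1_a}<\|W_{a\wedge0}\|_{\dot H^1_{a\wedge0}},
\end{equation}
then the solution of \eqref{nlw} exists globally and scatters.
\end{theorem}

For $d\in\{3,4\}$ these are the main results of Miao, Murphy, and Zheng \cite[Theorems 1.1 and 1.2]{MMZ}, with the same range of $a$ and no symmetry assumption. An extension to higher dimensions is reported in the introduction of \cite{LMZ}; we include $d=5$ because it requires no extra work. When $a=0$, Theorem~\ref{T:defocusing} is the outcome of \cite{Struwe,Grillakis,SS1,SS2,BS,BG}, and Theorem~\ref{T:focusing} is due to Kenig and Merle \cite{KM}.

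The proof in \cite{MMZ} builds a profile decomposition for $\L_a$, uses the theorems for $a=0$ to control profiles far from the origin, and extracts a minimal counterexample. This solution is excluded by a virial argument or, in the self-similar case, by unique continuation for a degenerate elliptic equation. None of these steps appears below. Apart from textbook facts, we quote only the linear Strichartz estimates of \cite{BPST} and the sharp Sobolev inequality. We do not revisit two further conclusions of \cite{MMZ}: the supplementary blowup statements in its Theorem~1.3, and the observation that its method bounds space-time norms in terms of the energy alone.

To describe the argument, suppose for the moment that $u$ is supported in the cone $|x|\le t$. Let $\Lambda=x\cdot\nabla+\frac{d-1}2$ and
\[
Q=\|u\|_{\dot H^1_a}^2+\|\partial_tu\|_2^2+\tfrac2t\int\partial_tu\,\Lambda u\,dx,\qquad F=\tfrac12Q+\tfrac{\mu}{2^*}P(u).
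\]
Because $\L_a$ is homogeneous, the dilation identity reads
\[
tF'=-\tfrac12\bigl[Q+\mu P(u)\bigr],\qtq{or equivalently}(tF)'=-\tfrac\mu dP(u).
\]
The classical defocusing argument exploits the sign in the second formula, which is lost when $\mu=-1$. We use the first formula instead. Our main observation, Proposition~\ref{P:coercive}, implies that $Q\ge(1+c)P(u)$ at each time, all the way up to the ground state threshold. For either sign of $\mu$ we then obtain
\[
P(u)\lesssim F\qtq{and}tF'\le-cF.
\]
Since $F$ is bounded, this forces $P(u)\to0$ both as $t\to\infty$ and as $t\to0^+$. The first limit gives scattering, and the second rules out blowup at the tip of the cone. A cutoff removes the support assumption.

Much of this scheme is borrowed. The multiplier goes back to Morawetz \cite{Morawetz}, and was used with an inverse-square potential, for subcritical defocusing equations, in \cite{MSZ}. Proving decay of the potential energy in cones and upgrading it by Strichartz estimates is the method of Shatah--Struwe \cite{SS1,SS2}, Bahouri--Shatah \cite{BS}, and Bahouri--G\'erard \cite{BG}. Energy trapping and the control of exterior regions by small-data theory are as in \cite{KM,DKM}. The cylindrical variables in Lemma~\ref{L:stretch} are standard in the study of Caffarelli--Kohn--Nirenberg inequalities; see \cite{CW}. Replacing concentration compactness by a virial estimate and coercivity of truncations follows the example of Dodson and Murphy \cite{DM} for the intercritical NLS. To our knowledge, Proposition~\ref{P:coercive} and its use in the focusing problem are new.

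The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{S:notation} contains the local theory, the virial identities, and the variational analysis, including Proposition~\ref{P:coercive}.
\item Section~\ref{S:decay} establishes decay of the potential energy in cones.
\item Section~\ref{S:blowup} shows that solutions are global.
\item Section~\ref{S:scatter} shows that they scatter.
\end{itemize}

\section{Notation and lemmas}\label{S:notation}

Throughout, $d$ and $a$ are as in the theorems. We abbreviate
\[
k=\tfrac{d-2}2,\quad V=a|x|^{-2},\quad N(u)=\mu|u|^{p-1}u,\quad X(I)=L_t^pL_x^{2p}(I\times\R^d),
\]
and $u_t=\partial_tu$. We fix $\phi\in C_c^\infty(\{|x|<2\})$ with $0\le\phi\le1$ and $\phi=1$ on $\{|x|\le1\}$.

Given a center $x_0\in\R^d$, we put $z=x-x_0$ and $\Lambda=z\cdot\nabla+\frac{d-1}2$, and we define
\begin{align*}
e&=\tfrac12\bigl(|\nabla_{t,x}u|^2+Vu^2\bigr)+\tfrac{\mu}{2^*}|u|^{2^*},\\
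\rho&=|\nabla_{t,x}u|^2+|x|^{-2}u^2+|z|^{-2}u^2+|u|^{2^*}.
\end{align*}
The Hardy and Sobolev inequalities give $\int\rho\,dx\lesssim\|\vec u\|_\H^2+\|\vec u\|_\H^{2^*}$, uniformly in $x_0$.

\subsection{Strichartz estimates}
We use the following case of \cite[Theorem 9]{BPST}, for data in $\H$. The source term is included by Minkowski's inequality.

\begin{proposition}[Strichartz, \cite{BPST}]\label{P:strichartz}
Let $2<q<\infty$ and $r$ satisfy
\[
\tfrac1q+\tfrac dr=\tfrac{d-2}2\qtq{and}\tfrac1q<\sqrt{k^2+a}.
\]
If $(\partial_t^2+\L_a)w=G$ on an interval $I\ni t_0$, then
\[
\|\vec w\|_{L_t^\infty\H}+\|w\|_{L_t^qL_x^r}\lesssim\|\vec w(t_0)\|_\H+\|G\|_{L_t^1L_x^2}.
\]
\end{proposition}

The hypothesis $a>-k^2+c_d$ says precisely that $\frac1p<\sqrt{k^2+a}$. As $p>2$, we may take $(q,r)=(p,2p)$, and we may also take $q$ slightly less than $p$.

\subsection{Local well-posedness}
A \emph{solution} on $I$ is a function $u$ with $\vec u\in C(I;\H)$ that belongs to $X(J)$ for each compact $J\subset I$ and obeys Duhamel's formula. By Proposition~\ref{P:strichartz}, $u$ belongs to $L_{t,x}^{2(d+1)/(d-2)}$ on any interval where its $X$-norm is finite, so this is the class used in \cite{MMZ}.

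\begin{proposition}[Local theory]\label{P:LWP}
Data in $\H$ determine a unique solution on a maximal interval $(T_-,T_+)$, and its energy is conserved. Moreover:
\begin{itemize}
\item[(i)] If $u\in X([t_0,T_+))$ for some $t_0$, then $T_+=\infty$ and $u$ scatters forward in time.
\item[(ii)] If $\|\vec u(t_0)\|_\H$ is small, then $u$ is global and $\|\vec u\|_{L^\infty_t\H}+\|u\|_{X(\R)}\lesssim\|\vec u(t_0)\|_\H$.
\item[(iii)] If $u,v$ are solutions on $I\ni t_0$ and $\vec u(t_0)=\vec v(t_0)$ on an open set $U$, then $u=v$ on $\Omega=\{(t,x)\in I\times\R^d:\dist(x,U^c)>|t-t_0|\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Existence, uniqueness, and (ii) follow by contraction from Proposition~\ref{P:strichartz} and
\begin{equation}\label{nonlinear}
\|N(u)-N(v)\|_{L_t^1L_x^2}\lesssim(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X.
\end{equation}
The linear flow $S(t)$ preserves $\|f\|^2_{\dot H^1_a}+\|g\|_2^2$. Duhamel's formula and the chain rule therefore give
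\[
\tfrac12\tfrac d{dt}\bigl(\|u\|_{\dot H^1_a}^2+\|u_t\|_2^2\bigr)=-\int N(u)u_t\,dx=-\tfrac{\mu}{2^*}\tfrac d{dt}P(u),
\]
which is conservation of energy. In (i) we have $N(u)\in L_t^1L_x^2$, so $S(-t)\vec u(t)$ converges in $\H$ as $t\to T_+$. This would extend the solution if $T_+<\infty$, and it gives scattering if $T_+=\infty$.

For (iii), we first check that the linear flow propagates with speed at most one. This is classical for the bounded potentials $V_n=a(|x|^2+\frac1n)^{-1}$. The forms of $-\Delta+V_n$ are nonnegative, have domain $H^1$, and converge monotonically to the closed form of $\L_a$. The operators thus converge in the strong resolvent sense \cite{Simon}, and $\cos(t\sqrt{-\Delta+V_n})\to\cos(t\sqrt{\L_a})$ strongly on $L^2$. Hence $\cos(t\sqrt{\L_a})$ enlarges supports by at most $|t|$, on $L^2$ and, by truncating at infinity, on $\dot H^1$. Integrating in $t$ gives the same for $\L_a^{-1/2}\sin(t\sqrt{\L_a})$.

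Consequently, $u-v$ agrees on $\Omega$ with the linear solution that has zero data at $t_0$ and source $\one_\Omega[N(v)-N(u)]$. Divide a compact subinterval of $I$ containing $t_0$ into intervals on which $u$ and $v$ are small in $X$. Moving outward from $t_0$, Proposition~\ref{P:strichartz} and \eqref{nonlinear} show that $\one_\Omega(u-v)$ vanishes on each of them.
\end{proof}

We record two consequences. The first controls a solution that starts out small on an annulus.

\begin{lemma}[Small energy on annuli]\label{L:annulus}
There is $\eta_0=\eta_0(d,a)>0$ with the following property. Let $u$ be a solution on $I\ni t_0$, let $x_0\in\R^d$ and $0<R_1<R_2\le\infty$, and suppose
\[
\int_{R_1/2\le|z|\le2R_2}\rho(t_0)\,dx\le\eta\le\eta_0.
\]
Then, with $\Omega=\{R_1+|t-t_0|<|z|<R_2-|t-t_0|\}$,
\[
\sup_{t\in I}\int\one_\Omega\,\rho(t)\,dx+\|\one_\Omega u\|_{X(I)}^2\lesssim\eta.
\]
\end{lemma}

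\begin{proof}
Take a cutoff $\psi$ equal to $1$ for $R_1\le|z|\le R_2$, supported in $R_1/2\le|z|\le2R_2$, with $|\psi|+|z||\nabla\psi|\lesssim1$. Then $\|\psi\vec u(t_0)\|_\H^2\lesssim\eta$. The solution with these data obeys the stated bounds on all of space-time by Proposition~\ref{P:LWP}(ii), and it equals $u$ on $\Omega$ by Proposition~\ref{P:LWP}(iii).
\end{proof}

The second converts decay of the potential energy into a space-time bound.

\begin{lemma}[Scattering criterion]\label{L:criterion}
Let $u$ be a solution on $[t_0,T)$, $T\le\infty$, that is bounded in $\H$. Suppose that for some measurable set $Z\subset\R^{1+d}$,
\[
\one_{Z^c}u\in X([t_0,T))\qtq{and}\lim_{t\to T}\|(\one_Zu)(t)\|_{2^*}=0.
\]
Then $u\in X([t_0,T))$.
\end{lemma}

\begin{proof}
Fix $(q,r)$ as in Proposition~\ref{P:strichartz} with $q<p$. H\"older's inequality gives $\|f\|_{2p}^p\le\|f\|_{2^*}^{p-q}\|f\|_r^q$. Given $\eps>0$, choose $t_1$ so that $\|\one_{Z^c}u\|_{X([t_1,T))}\le1$ and $\|(\one_Zu)(t)\|_{2^*}\le\eps$ for $t\ge t_1$. Then $y(t)=\|u\|_{X([t_1,t])}^p$ satisfies
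\[
y(t)\lesssim1+\eps^{p-q}\|u\|_{L_t^qL_x^r([t_1,t]\times\R^d)}^q\lesssim1+\eps^{p-q}\bigl(1+y(t)\bigr)^q,
\]
with constants independent of $\eps$ and $t$. Since $y$ is continuous and $y(t_1)=0$, it remains bounded on $[t_1,T)$ if $\eps$ is small.
\end{proof}

\subsection{Virial identities}

\begin{lemma}\label{L:virial}
Let $u$ be a solution on a compact interval $I$ and let $\chi\in C_c^\infty(I\times\R^d)$. Assume either that $\chi=0$ near $I\times\{0\}$, or that $x_0=0$ and $\chi=1$ near $I\times\{0\}$. Then
\begin{align}
\frac d{dt}\int\chi e\,dx&=\int e\,\partial_t\chi-u_t\nabla u\cdot\nabla\chi\,dx,\label{energy-id}\\
\frac d{dt}\int\chi u_t\Lambda u\,dx&=-\frac12\int\chi\bigl[|\nabla_{t,x}u|^2+(V+x_0\cdot\nabla V)u^2+\mu|u|^{2^*}\bigr]dx\label{virial-id}\\
&\quad+\int u_t\Lambda u\,\partial_t\chi-\bigl[\Lambda u\,\nabla u+(u_t^2-e)z\bigr]\cdot\nabla\chi\,dx.\nonumber
\end{align}
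\end{lemma}

\begin{proof}
Away from $x=0$ we have $u_{tt}-\Delta u=G$, where $G=-Vu-N(u)$ lies locally in $L_t^1L_x^2$. There the identities
\begin{align*}
\tfrac12\partial_t|\nabla_{t,x}u|^2&=\nabla\cdot(u_t\nabla u)+Gu_t,\\
\partial_t(u_t\Lambda u)&=\nabla\cdot\bigl[\Lambda u\,\nabla u+\tfrac12(u_t^2-|\nabla u|^2)z\bigr]-\tfrac12|\nabla_{t,x}u|^2+G\Lambda u
\end{align*}
hold in the sense of distributions, as one sees by mollifying in $x$. The chain rule and $x\cdot\nabla V=-2V$ give, with $\Phi=\frac12Vu^2+\frac{\mu}{2^*}|u|^{2^*}$,
\[
Gu_t=-\partial_t\Phi,\qquad G\Lambda u=-\nabla\cdot(\Phi z)-\tfrac12\bigl[(V+x_0\cdot\nabla V)u^2+\mu|u|^{2^*}\bigr].
\]
This proves the lemma under the first assumption.

Under the second, apply \eqref{energy-id} to $(1-\chi)\phi(x/L)$, let $L\to\infty$, and subtract the result from conservation of energy. For \eqref{virial-id}, use $\chi[1-\phi(x/\eps)]$. The vector in square brackets is $O(|x|\rho)$, so the additional terms are $O(\int_{|x|\le2\eps}\rho\,dx)$ and vanish as $\eps\to0$.
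\end{proof}

\subsection{Variational analysis}
Let $m=\|W_{a\wedge0}\|_{\dot H^1_{a\wedge0}}^2$. The equation for $W_{a\wedge 0}$ gives $P(W_{a\wedge0})=m$, so the energy threshold in \eqref{below} equals $m/d$. The function $W_{a\wedge0}$ optimizes the embedding $\dot H^1_{a\wedge0}\subset L^{2^*}$; see \cite{Aubin,Talenti,Terracini} or \cite[Proposition 7.2]{KMVZZ}. Since $\|f\|_{\dot H^1_b}$ increases with $b$, this means that
\begin{equation}\label{sobolev}
m^{\frac2d}P(f)^{1-\frac2d}\le\|f\|_{\dot H^1_b}^2\qtq{for all}f\in\dot H^1\text{ and }b\ge a\wedge0.
\end{equation}
In particular, when $\mu=-1$,
\begin{equation}\label{positive}
P(f)\le m\quad\Longrightarrow\quad\|f\|_{\dot H^1_a}^2\ge P(f)\quad\Longrightarrow\quad E_a[(f,g)]\ge\tfrac1dP(f).
\end{equation}

\begin{lemma}[Energy trapping]\label{L:trapping}
Let $u$ be as in Theorem~\ref{T:defocusing} or Theorem~\ref{T:focusing}. There exist $K,\delta>0$ such that, throughout the lifespan of $u$,
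\begin{equation}\label{trapped}
\begin{aligned}
&\|\vec u(t)\|_\H\le K,\\
&P(u(t))<m\qtq{and}E_a[\vec u]\le(1-2\delta)\tfrac md\quad\text{if }\mu=-1.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
If $\mu=-1$, then $P(u_0)<m$ by \eqref{below} and \eqref{sobolev}. By \eqref{positive}, the continuous function $P(u(t))$ never equals $m$. For either sign, the bound in $\H$ now follows from conservation of energy.
\end{proof}

Next we strengthen \eqref{sobolev} by giving less weight to the radial derivative
\[
Df=|x|^{-1}(x\cdot\nabla f+kf).
\]

\begin{lemma}\label{L:stretch}
For $f\in\dot H^1$, $b\ge a\wedge0$, and $0\le\eps\le1$,
\[
\|f\|_{\dot H^1_b}^2-\eps^2\|Df\|_2^2\ge(1-\eps^2)^{\frac1d}\,m^{\frac2d}P(f)^{1-\frac2d}.
\]
\end{lemma}

\begin{proof}
By continuity, we may take $f\in C_c^\infty(\R^d\setminus\{0\})$ and $\eps<1$. Set $h(s,\omega)=e^{ks}f(e^s\omega)$ on $\R\times\mathbb S^{d-1}$. Then $P(f)=\iint|h|^{2^*}$ and $\|f\|_{\dot H^1_b}^2=A+B$, where
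\[
A=\iint(\partial_sh)^2=\|Df\|_2^2,\qquad B=\iint|\nabla_\omega h|^2+(k^2+b)h^2.
\]
Replacing $h(s,\omega)$ by $h(\lambda s,\omega)$ changes $(A,B,P)$ into $(\lambda A,B/\lambda,P/\lambda)$. Applying \eqref{sobolev} to the new function and multiplying by $\lambda$ gives
\[
\lambda^2A+B\ge\lambda^{\frac2d}m^{\frac2d}P(f)^{1-\frac2d}.
\]
Now take $\lambda^2=1-\eps^2$.
\end{proof}

The following inequality is the heart of the proof.

\begin{proposition}[Coercivity]\label{P:coercive}
Let $b\ge a\wedge0$ and $(f,g)\in\H$, and set
\[
\Gamma=\|f\|_{\dot H^1_b}^2+\|g\|_2^2-2\|g\|_2\|Df\|_2.
\]
Then $\Gamma\ge0$. If in addition $\mu=-1$, $P(f)<m$, and $E_b[(f,g)]\le(1-\delta)\frac md$ for some $\delta>0$, then
\[
\Gamma\ge\bigl(1+\tfrac{2\delta}d\bigr)P(f).
\]
\end{proposition}

\begin{proof}
Write $P=P(f)$ and $H=\|f\|_{\dot H^1_b}^2+\|g\|_2^2$. For $0\le\eps\le1$, completing the square in $\|g\|_2$ and using Lemma~\ref{L:stretch} gives
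\begin{equation}\label{convex}
\eps\Gamma+(1-\eps)H\ge\|f\|_{\dot H^1_b}^2-\eps^2\|Df\|_2^2\ge(1-\eps^2)^{\frac1d}m^{\frac2d}P^{1-\frac2d}.
\end{equation}
The choice $\eps=1$ shows that $\Gamma\ge0$.

For the second claim we may assume $P>0$. Choose $\eps\in(0,1)$ so that $P=(1-\eps)m$. Since $\log\frac{1+\eps}{1-\eps}\ge2\eps$, the right side of \eqref{convex} is
\[
\Bigl(\frac{1+\eps}{1-\eps}\Bigr)^{\frac1d}P\ge\Bigl(1+\frac{2\eps}d\Bigr)P.
\]
On the other hand, the energy hypothesis gives
\[
H=2E_b[(f,g)]+\bigl(1-\tfrac2d\bigr)P\le P+\tfrac2d(\eps-\delta)m,
\]
so that $(1-\eps)H\le(1-\eps)P+\frac2d(\eps-\delta)P$. Inserting both bounds into \eqref{convex}, we find $\eps\Gamma\ge\eps P+\frac{2\delta}dP$. It remains to divide by $\eps<1$.
\end{proof}

\section{Decay of the potential energy}\label{S:decay}

We now show that the potential energy inside a cone is asymptotically controlled by the energy just outside it. From here on, implicit constants may depend on $d,a,K,\delta$, but not on $x_0$, $t$, or $\eta$.

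\begin{proposition}[Decay in cones]\label{P:decay}
Let $u$ be a solution obeying \eqref{trapped}, in one of the following two settings:
\begin{itemize}
\item[(i)] $u$ is defined for all large $t$, $x_0=0$, and limits are taken as $t\to\infty$;
\item[(ii)] $u$ is defined for all small $t>0$, $x_0\in\R^d$, and limits are taken as $t\to0^+$.
\end{itemize}
Then
\[
\limsup\int_{|z|\le t}|u(t)|^{2^*}dx\lesssim\biggl(\limsup\int_{t\le|z|\le2t}\rho(t)\,dx\biggr)^{\frac12}.
\]
\end{proposition}

\begin{proof}
Let $\eta$ be any number exceeding the upper limit on the right. We must bound the left side by $O(\sqrt\eta)$. As it is $O(1)$, we may assume $\eta$ is small.

Set $b=a$ if $x_0=0$, and $b=0$ otherwise; in both cases $b\ge a\wedge0$. If $x_0\ne0$, then $V$ and $\nabla V$ are bounded near $x_0$, while $\int_{|z|\le2t}u^2\,dx\le4t^2\int\rho\,dx\to0$. Thus for all $t$ sufficiently near the limit,
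\begin{equation}\label{errors}
\int_{t\le|z|\le2t}\rho\,dx+\int_{|z|\le2t}\Bigl(\bigl|V-b|z|^{-2}\bigr|+|x_0\cdot\nabla V|\Bigr)u^2\,dx\le\eta.
\end{equation}
We consider only such $t$, and require also $2t<|x_0|$ if $x_0\neq0$.

\emph{Step 1: the localized identity.} Let $\chi=\phi(z/t)$ and
\[
F(t)=\int\chi\bigl[e+t^{-1}u_t\Lambda u\bigr]dx.
\]
For $|z|\le2t$ we have $t^{-1}|\Lambda u|\lesssim|\nabla u|+|z|^{-1}|u|$, so $|F|\lesssim1$. The derivatives of $\chi$ are $O(t^{-1})$ and are supported in $t\le|z|\le2t$. Lemma~\ref{L:virial} and \eqref{errors} therefore yield
\[
tF'=-\frac12\int\chi\bigl[|\nabla_{t,x}u|^2+Vu^2+2t^{-1}u_t\Lambda u+\mu|u|^{2^*}\bigr]dx+O(\eta).
\]
Regard $(f,g)=\chi\vec u(t)$ as a function of $z$, so that $D$, $\dot H^1_b$, and $E_b$ are centered at $x_0$ when applied to it. Put
\[
P=P(f),\qquad Q=\|f\|_{\dot H^1_b}^2+\|g\|_2^2+\frac2t\int g\,\Lambda f\,dz.
\]
Replacing $\vec u$ by $(f,g)$ changes nothing on $|z|\le t$ and changes the integrands by $O(\rho)$ on $t\le|z|\le2t$. By \eqref{errors},
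\begin{equation}\label{F}
F=\tfrac12Q+\tfrac{\mu}{2^*}P+O(\eta),\qquad tF'=-\tfrac12(Q+\mu P)+O(\eta).
\end{equation}

\emph{Step 2: coercivity.} The operator $z\cdot\nabla+\frac d2$ is antisymmetric on compactly supported $H^1$ functions. Hence
\[
\|\Lambda f\|_2^2=\|(z\cdot\nabla+\tfrac d2)f\|_2^2+\tfrac14\|f\|_2^2\le\|(z\cdot\nabla+\tfrac d2)f\|_2^2+\|f\|_2^2=\bigl\||z|Df\bigr\|_2^2.
\]
Splitting at $|z|=t$ and using \eqref{errors}, we get $t^{-1}\|\Lambda f\|_2\le\|Df\|_2+O(\sqrt\eta)$. With $\Gamma$ as in Proposition~\ref{P:coercive}, it follows that $Q\ge\Gamma-O(\sqrt\eta)$. Thus \eqref{F} remains true with $Q$ replaced by $\tilde Q=\max\{Q,\Gamma\}\ge0$, at the price of errors $O(\sqrt\eta)$.

Suppose $\mu=-1$. Both $f$ and $(1-\chi)u$ have potential energy less than $m$. In particular, $E_a[(1-\chi)\vec u]\ge0$ by \eqref{positive}. Using \eqref{errors} once more,
\[
E_b[(f,g)]\le E_b[(f,g)]+E_a[(1-\chi)\vec u]=E_a[\vec u]+O(\eta)\le(1-\delta)\tfrac md
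\]
for small $\eta$. Proposition~\ref{P:coercive} now gives $\tilde Q\ge(1+\frac{2\delta}d)P$.

For either sign of $\mu$, then, both $\frac12\tilde Q+\frac{\mu}{2^*}P$ and $\frac12(\tilde Q+\mu P)$ are comparable to $\tilde Q+P$. We conclude that for some $c,C>0$,
\begin{equation}\label{ode}
cP\le F+C\sqrt\eta\qtq{and}tF'+cF\le C\sqrt\eta.
\end{equation}

\emph{Step 3: integration.} The second inequality in \eqref{ode} gives
\[
F(t)\le(s/t)^cF(s)+\tfrac Cc\sqrt\eta\qtq{for}s<t.
\]
In case (i), fix $s$ and let $t\to\infty$. In case (ii), let $s\to0^+$ first, recalling that $F$ is bounded. Either way $\limsup F\lesssim\sqrt\eta$, and the first inequality in \eqref{ode} completes the proof.
\end{proof}

\section{Preclusion of finite-time blowup}\label{S:blowup}

Let $u$ be the maximal solution in Theorem~\ref{T:defocusing} or Theorem~\ref{T:focusing}. It obeys \eqref{trapped}. In this section we assume that $T=T_+<\infty$ and reach a contradiction. We first examine $u$ near an arbitrary point $(T,x_0)$.

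\begin{lemma}\label{L:local}
For every $x_0\in\R^d$,
\begin{equation}\label{inside}
\lim_{t\to T}\int_{|z|\le T-t}|u(t)|^{2^*}dx=0.
\end{equation}
Furthermore, there is $R=R(x_0)\in(0,T)$ such that $\one_{\Omega(x_0)}u\in X([0,T))$, where
\[
\Omega(x_0)=\{(t,x):0\le t<T,\ \ T-t<|z|<R-(T-t)\}.
\]
\end{lemma}

\begin{proof}
Choose $t_n\uparrow T$ such that the measures $\rho(t_n)\,dx$ converge weak-$*$ to a finite measure $\sigma$. Given $0<\eta\le\eta_0$, pick $R\in(0,T)$ with $\sigma(\{0<|z|\le2R\})<\eta$. For each $R_1\in(0,R)$ the set $\{R_1/2\le|z|\le2R\}$ is compact, so the integral of $\rho(t_n)$ over it is less than $\eta$ for large $n$. Apply Lemma~\ref{L:annulus} at time $t_n$ with $R_2=R$. Letting $n\to\infty$ and then $R_1\to0$, Fatou's lemma gives
\[
\sup_{0\le t<T}\int\one_{\Omega(x_0)}\,\rho(t)\,dx+\|\one_{\Omega(x_0)}u\|_{X([0,T))}^2\lesssim\eta.
\]
Taking $\eta=\eta_0$ proves the second claim.

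When $T-t<R/3$, the time slice of $\Omega(x_0)$ contains $\{T-t<|z|\le2(T-t)\}$. As $\eta$ was arbitrary, the integral of $\rho(t)$ over this annulus tends to zero as $t\to T$. Now \eqref{inside} follows from Proposition~\ref{P:decay}(ii), applied to the solution $u(T-t,x)$.
\end{proof}

By Lemma~\ref{L:annulus} with $x_0=0$, $t_0=0$, and $R_2=\infty$, there is $R_0$ such that $\one_{\{|x|>R_0+t\}}u\in X([0,T))$. Cover the compact set $\{|x|\le R_0+T\}$ by finitely many balls $\{|x-x_j|<\frac12R(x_j)\}$, and set
\[
t_0=T-\tfrac12\min_jR(x_j),\qquad Z=\bigcup_j\{(t,x):|x-x_j|\le T-t\}.
\]
Each point of $[t_0,T)\times\R^d$ outside $Z$ lies in $\{|x|>R_0+t\}$ or in some $\Omega(x_j)$. Therefore $\one_{Z^c}u\in X([t_0,T))$, while $\|(\one_Zu)(t)\|_{2^*}\to0$ by \eqref{inside}. Lemma~\ref{L:criterion} gives $u\in X([t_0,T))$, contradicting Proposition~\ref{P:LWP}(i). Hence $T_+=\infty$.

\section{Proof of Theorems~\ref{T:defocusing} and \ref{T:focusing}}\label{S:scatter}

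It remains to prove that $u$ scatters. Take $x_0=0$. Given $0<\eta\le\eta_0$, choose $R$ with $\int_{|x|\ge R/2}\rho(0)\,dx\le\eta$. By Lemma~\ref{L:annulus},
\[
\sup_{t\ge0}\int_{|x|>R+t}\rho(t)\,dx\lesssim\eta.
\]
Proposition~\ref{P:decay}(i), applied to the solution $u(t-R,x)$, then gives
\[
\limsup_{t\to\infty}\int_{|x|\le R+t}|u(t)|^{2^*}dx\lesssim\sqrt\eta.
\]
The constants do not depend on $\eta$ or $R$, so these two bounds imply $P(u(t))\to0$ as $t\to\infty$. Lemma~\ref{L:criterion} with $Z=\R^{1+d}$ shows that $u\in X([0,\infty))$, and $u$ scatters forward in time by Proposition~\ref{P:LWP}(i). The hypotheses of both theorems are invariant under time reversal, so $T_-=-\infty$ and $u$ scatters backward in time as well. \qed

\end{document}
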